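# Low Degree Spanning Trees within 4/3 of Optimal in Every Metric Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metric degree-$K$ spanning tree problem is to connect $n$ points of a metric space by a lightest tree with no degree above $K$. We give a deterministic polynomial-time algorithm with approximation ratio $1+1/(2K-3)$ for every $K\ge3$. The ratio is $4/3$ for degree three and $6/5$ for degree four. The degree bounds are met exactly and may differ from point to point. To our knowledge, the best earlier ratio was $1+1/(K-1)$, and for degree three nothing below $3/2$ was known even in Euclidean space of arbitrary dimension. The guarantee holds against the standard linear programming relaxation, whose integrality gap for degree three is therefore at most $4/3$. An error of order $1/K$ is unavoidable unless P = NP.

## 1. Introduction

How closely can one approximate the lightest spanning tree of maximum degree $K$, if the distances are known only to obey the triangle inequality? For $K=2$ the tree is a Hamilton path, and the method of Christofides [5] gives the ratio $3/2$. For $K=3$ and $K=4$ the problem is NP-hard already in the plane [15, 8].

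Khuller, Raghavachari and Young [13] used geometry to short-cut a minimum spanning tree (MST). In the plane they obtained ratios of $3/2$ for degree three and $5/4$ for degree four. In $\mathbb R^d$ they obtained $5/3$ for degree three. They closed by asking about degree-$K$ trees in higher dimensions and in general metric spaces. That question is our subject.

### 1.1. Our Contributions

We show that in any metric space a degree-3 spanning tree within $4/3$ of optimal, and a degree-4 spanning tree within $6/5$ of optimal, can be found in polynomial time. All three approximation ratios of [13] are thus improved without any use of geometry. More generally, if each point has its own degree bound and every bound is at least $K\ge 3$, the ratio is $1+1/(2K-3)$.

Our guarantee compares the output with a linear program, and so with the optimal tree. The guarantees in [13] compare it with the MST. We do not settle the question, also raised in [13], of the worst ratio between degree-3 trees and MSTs in the plane.

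### 1.2. Significance of Our Results

No comparison with the MST can give these ratios. In general metrics, a large star shows that the best degree-$K$ tree can weigh nearly twice as much as the MST. Even for Euclidean point sets, the ratio for degree three can exceed $1.447$ [18].

The earlier method for general metrics has two separate stages. It rounds a linear program to a tree that exceeds each degree bound by at most one, and then it repairs the violations. Our rounding takes the repair into account.

The main tool is Lemma 3.1. It shows that whenever a degree constraint has to be given up, we can choose one at a vertex where all but one of the branches built so far are already final. The cost of repairing a violation through those branches is then known before the violation occurs. We add a multiple of this cost to the objective function, as a charge if the vertex ends above its bound and as an equal credit if it ends below. The added term is zero at the moment it is introduced, yet it doubles the share of the repair that the final branches can carry.

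### 1.3. Related Work

Fekete, Khuller, Klemmstein, Raghavachari and Young [7] analyzed the repair of degree violations by short-cutting. Goemans [9] found trees of at most optimal weight that exceed the degree bounds by at most two. Singh and Lau [17] reduced the excess to one. Their theorem, followed by short-cutting, gives the ratio $1+1/(K-1)$; see Chan, Fung, Lau and Yung [4].

In the plane, the ratios to the MST have been lowered to $1.402$ for degree three by Chan [3], and to $1.1381$ for degree four by Jothi and Raghavachari [12]. The latter remains better than our ratio in that special case. For degree three in arbitrary dimension, the successive bounds are $1.633$ [3], $1.559$ [18] and $1.514$ [11]. Arora and Chang [1] gave a quasi-polynomial-time approximation scheme in fixed dimension.

We use several ideas from this work. Iterative relaxation, and the count with "special" sets in the proof of Lemma 3.1, are due to Singh and Lau [17]. The prices and the repair procedure are a form of the dynamic program in [7]. Placing multipliers on degrees is the familiar Lagrangian idea, used for this problem by Könemann and Ravi [14]. What is new here is the location of the released vertex, the penalties computed from final branches, and the analysis in Lemma 3.4.

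## 2. Preliminaries

Let $V$ be a set of $n\ge2$ points with a metric $w$, and let $E$ be the edge set of the complete graph on $V$. Each $v\in V$ has an integer bound $b_v\ge K$, where $K\ge3$. Write $\delta(v)$ for the set of edges at $v$, and $E[S]$ for the set of edges inside $S$. For $x\in\mathbb R^E$ and $D\subseteq E$, put $x(D)=\sum_{e\in D}x_e$ and $w(x)=\sum_e w(e)x_e$. We identify a tree with its incidence vector.

By a theorem of Edmonds [6], the convex hull of the spanning trees of a graph, possibly with parallel edges, is described by
$$
x\ge0,\qquad x(E)=|V|-1,\qquad x(E[S])\le |S|-1\quad(\emptyset\ne S\subseteq V). \tag{1}
$$
Let $\mathrm{LP}$ be the minimum of $w(x)$ subject to (1) and to $x(\delta(v))\le b_v$ for all $v$. Every spanning tree that meets the bounds weighs at least $\mathrm{LP}$.

We need two standard facts. A set $S$ is *tight* if $x(E[S])=|S|-1$.

- **Uncrossing** [9, 17]. For $x$ satisfying (1), take any maximal laminar family of tight sets. The incidence vectors of $E[S]$, for $S$ in this family, span the corresponding vectors of all tight sets.
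- **Optimization** [10]. An optimal extreme point of (1), with further explicitly listed linear constraints, can be found in polynomial time.

Throughout,
$$
q=\frac1{2K-3},\qquad\text{so that}\qquad (2K-2)\,q=1+q\quad\text{and}\quad 2q<1. \tag{2}
$$
We shall construct a spanning tree $T^*$ such that
$$
\deg_{T^*}(v)\le b_v\ \text{ for all } v,\qquad w(T^*)\le(1+q)\,\mathrm{LP}.
$$

## 3. Points in a metric space

### 3.1. A property of extreme points

Let $W\subseteq V$. Consider the polytope $Q$ given by (1), the constraints $x(\delta(v))\le b_v$ for $v\in W$, and equations that fix some coordinates at $0$ or $1$.

For $x\in Q$, the edges of value $1$ form a forest. We call its components, including isolated vertices, *clusters*. An edge is *fractional* if $0<x_e<1$. By (1), every fractional edge joins two different clusters. A vertex is *active* if it meets a fractional edge.

Deleting a vertex $v$ from its cluster leaves one *branch* for each edge of value $1$ at $v$. A branch is *finished* if it contains no active vertex. We call $v$ *releasable* if

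1. $v\in W$ and $x(\delta(v))=b_v$;
2. exactly two fractional edges meet $v$; and
3. at most one branch at $v$ is unfinished.

The two fractional values at such a vertex have an integer sum, which must be $1$. So a releasable vertex has $b_v-1$ branches, of which at least $b_v-2$ are finished.

**Lemma 3.1.** *Every non-integral extreme point $x$ of $Q$ has a releasable vertex.*

*Proof.* Contract the clusters and keep only the set $E^*$ of fractional edges. In this proof, $\delta(\cdot)$ and $E[\cdot]$ contain only edges of $E^*$, and $\chi$ denotes an incidence vector in $\mathbb R^{E^*}$.

The restriction of $x$ to $E^*$ lies in the spanning tree polytope of the contracted graph, intersected with the remaining degree constraints. It is an extreme point of this intersection, because every point of the intersection extends to a point of $Q$. All its coordinates are positive. By uncrossing, we can therefore choose

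- a laminar family $\mathcal L$ of tight sets of clusters, each with at least two clusters, that includes the set of all clusters, and
- a set $U\subseteq W$ of active vertices with $x$-degree exactly $b_v$ in the original graph,

so that the *rows* $\chi(E[S])$ for $S\in\mathcal L$ and $\chi(\delta(v))$ for $v\in U$ form a basis of $\mathbb R^{E^*}$.

Let $R$ be a single cluster or a member of $\mathcal L$. The rows *of $R$* are those of the vertices of $U$ lying in $R$ and of the members of $\mathcal L$ contained in $R$. Define
$$
s(R)=\#\{\text{ends of fractional edges lying in }R\}-2\cdot\#\{\text{rows of }R\}.
$$
For the set of all clusters, $s=2|E^*|-2|E^*|=0$.

Call $R$ *special* if $|\delta(R)|=3$, the value $x(\delta(R))$ is an integer, and $\chi(\delta(R))$ lies in the span of the rows of $R$. Note that every cut of the contracted graph has value at least $1$, and so contains at least two edges.

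Suppose that no vertex is releasable. We prove by induction that
$$
s(R)\ge1,\quad\text{with equality only if $R$ is special.} \tag{3}
$$
This is a contradiction for the set of all clusters.

First let $R$ be a cluster. Each active vertex $v$ of $R$ contributes $|\delta(v)|\ge1$ to $s(R)$ if $v\notin U$, and $|\delta(v)|-2$ if $v\in U$. In the second case the fractional values at $v$ have an integer sum, so $|\delta(v)|\ge2$. All contributions are thus nonnegative, and a contribution of zero implies conditions 1 and 2.

*Case 1: the cluster has at least two active vertices.* The smallest subtree of the cluster that contains them has at least two leaves. Each leaf is active and satisfies condition 3. It is not releasable, so it contributes at least $1$. Hence $s(R)\ge2$.

*Case 2: the cluster has just one active vertex $v$.* Then $\delta(R)=\delta(v)$, and $v$ satisfies condition 3. If $v\notin U$, then $s(R)=|\delta(R)|\ge2$. If $v\in U$, then $|\delta(v)|\ge3$ because $v$ is not releasable. So $s(R)\ge1$, and equality makes $R$ special.

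Every cluster has an active vertex, so (3) holds for all clusters.

Now let $S\in\mathcal L$. Partition $S$ into $R_1,\dots,R_m$, namely the maximal members of $\mathcal L$ properly contained in $S$ together with the remaining single clusters. Here $m\ge2$. Let $D$ be the set of fractional edges that join different parts. Then
$$
s(S)=\sum_i s(R_i)-2,\qquad x(D)=m-1,\qquad \chi(D)=\chi(E[S])-\sum_i\chi(E[R_i]).
$$
If $m\ge4$, then $s(S)\ge2$ by induction. Two cases remain.

*Case 3: $m=3$.* We have $s(S)\ge1$, and equality forces all three parts to be special. Suppose that they are. Since $x(D)=2$ and the edges are fractional, $|D|\ge3$. Thus $|\delta(S)|=9-2|D|$ is odd and at most $3$. It cannot be $1$, so it is $3$. The identity
$$
\chi(\delta(S))=\sum_i\chi(\delta(R_i))-2\chi(D)
$$
shows that $x(\delta(S))$ is an integer and that $\chi(\delta(S))$ is spanned by the rows of $S$. So $S$ is special.

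*Case 4: $m=2$.* Suppose that one part, say $R_1$, is special. We have $D\subseteq\delta(R_1)$, $x(D)=1$ and $|D|\ge2$. A single edge of $\delta(R_1)$ outside $D$ would have an integer value, so $D=\delta(R_1)$. But then
$$
\chi(E[S])=\chi(\delta(R_1))+\chi(E[R_1])+\chi(E[R_2])
$$
is spanned by the rows of $R_1$ and $R_2$, contrary to independence. Neither part is special, and therefore $s(S)\ge2+2-2=2$.

This proves (3) and the lemma. ∎

### 3.2. Spanning trees of degree three or more

**High Level Description:** We solve the linear program repeatedly and fix each coordinate as soon as it is integral. While the solution is fractional, we drop the degree constraint of a releasable vertex and put a linear penalty on its degree. The result is a tree $T$ with $\deg_T(v)\le b_v+1$ for all $v$. We then remove the violations by joining children of a vertex into a path.

Both the penalties and the repair use *prices*. Let $T$ be a rooted tree with $\deg_T(v)\le b_v+1$ for all $v$. Working upward from the leaves, give each child $c$ of a vertex $v$ the price
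$$
\pi(c)=w(vc)+P(c). \tag{4}
$$
Let $\pi_1(v)\le\pi_2(v)\le\cdots$ be the prices of the children of $v$, and put
$$
P(v)=\begin{cases}0&\text{if }\deg_T(v)<b_v,\\ \pi_1(v)&\text{if }\deg_T(v)=b_v,\\ \pi_2(v)&\text{if }\deg_T(v)=b_v+1,\end{cases}
\qquad
C(v)=\begin{cases}0&\text{if }\deg_T(v)\le b_v,\\ \pi_1(v)&\text{if }\deg_T(v)=b_v+1.\end{cases}
$$
Informally, $C(v)$ pays for removing a violation at $v$, and $P(v)$ pays for making room at $v$ for one more edge.

The price $\pi(c)$ depends only on the edge $vc$ and the subtree below it. It can therefore be computed for a finished branch at $v$, rooted at the neighbor $c$ of $v$, before the rest of the tree is known.

> **Metric-Tree**$(V,w,b)$
>
> 1. Set $W=V$ and $\theta_v=0$ for all $v$. No coordinate is fixed.
> 2. Find an extreme point $x$ of $Q$ that minimizes
> $$\Phi(x)=(1+q)\,w(x)+\sum_{v\in V}\theta_v\bigl(x(\delta(v))-b_v\bigr).$$
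> 3. Fix every coordinate of $x$ that equals $0$ or $1$.
> 4. If $x$ is not integral, choose a releasable vertex $v$. Let $A_v$ be the set of its neighbors in its finished branches. *Release* $v$: remove it from $W$ and set $\theta_v=q\sum_{c\in A_v}\pi(c)$. Go to step 2.
> 5. Now $x$ is a spanning tree $T$. Root it at the last vertex $r$ to be released, or at any vertex $r$ if there was no release.
> 6. Compute all prices and return $T^*=$ **Repair**$(r,0)$.

In the next procedure $j\in\{0,1\}$, and $j=1$ asks for room for one more edge at $v$.

> **Repair**$(v,j)$
>
> 1. Let $k=\max\{0,\ \deg_T(v)-b_v+j\}$. List the children of $v$ as $c_1,c_2,\dots$ in order of nondecreasing price.
> 2. Replace the subtree of $c_i$ by **Repair**$(c_i,1)$ for $i\le k$, and by **Repair**$(c_i,0)$ for $i>k$.
> 3. For $i=1,\dots,k$, replace the edge $vc_{i+1}$ by $c_ic_{i+1}$. Return the resulting tree on $v$ and its descendants.

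**Lemma 3.2.** *Steps 1–5 of Metric-Tree take polynomial time. The tree $T$ has the following properties.*

- *(a) If $v$ was released, then $|\deg_T(v)-b_v|\le1$. Otherwise $\deg_T(v)\le b_v$.*
- *(b) If $v$ was released, then $A_v$ consists of at least $b_v-2$ children of $v$. Their prices in $T$ are the prices used to define $\theta_v$.*
- *(c) With the final penalties, $\Phi(T)\le(1+q)\,\mathrm{LP}$.*

*Proof.* The first program is feasible, since any Hamilton path meets the bounds. Each solution remains feasible for the next program. By Lemma 3.1, step 4 can always be carried out, and it occurs at most $n$ times. Each penalty is $q$ times a sum of at most $n$ edge weights. The running time is therefore polynomial.

When $v$ is released, $b_v-1$ of its edges are fixed at $1$, two are free, and the rest are fixed at $0$. A vertex that is never released keeps its constraint. This proves (a).

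All edges at an inactive vertex are fixed, so the vertex stays inactive. Consequently, a branch that is finished when $v$ is released is a component of $T-v$. The root $r$ was active at the last release, and hence at every earlier one, so it lies in no such branch. Each of these branches is thus the subtree of a child of $v$, which proves (b).

The first optimum of $\Phi$ is $(1+q)\,\mathrm{LP}$. The term added when $v$ is released vanishes at the current solution, because $x(\delta(v))=b_v$. That solution remains feasible, so the optimum never increases. This proves (c). ∎

**Lemma 3.3.** *The output $T^*$ is a spanning tree that meets every degree bound, and*
$$
w(T^*)\le w(T)+\sum_{v\in V}C(v).
$$

*Proof.* Let $T_v$ be the subtree of $T$ rooted at $v$. We show by induction that Repair$(v,j)$ returns a tree on the vertices of $T_v$ of weight at most
$$
w(T_v)+\sum_{u\in T_v}C(u)+jP(v). \tag{5}
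$$
We also show that all vertices other than $v$ meet their bounds in this tree, and that $v$ has degree at most $b_v-1-j$ if $v\ne r$.

If $k\ge1$, then $k+1=\deg_T(v)-b_v+j+1\le\deg_T(v)-1$, because $b_v\ge3$. So $v$ has the $k+1$ children needed in step 3. That step turns their edges to $v$ into the path $v,c_1,\dots,c_{k+1}$, and the result is a tree.

Each of $c_1,\dots,c_k$ has two edges leaving its own subtree, and by induction it has room for two. Every other child has one such edge and has room for one. The vertex $v$ loses $k$ children. This leaves at most $b_v-1-j$ if $v\ne r$, and at most $b_r$ in the call Repair$(r,0)$.

By the triangle inequality, $w(c_ic_{i+1})-w(vc_{i+1})\le w(vc_i)$. The call Repair$(c_i,1)$ contributes the further term $P(c_i)$ in (5). These amounts add up to $\pi_1(v)+\dots+\pi_k(v)$, which equals $C(v)+jP(v)$ by the definitions. This proves (5). ∎

**Lemma 3.4.** *For every vertex $v$ of $T$,*
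$$
C(v)+qP(v)\ \le\ q\sum_{c\in\mathrm{child}_T(v)}\pi(c)\ +\ \theta_v\bigl(\deg_T(v)-b_v\bigr). \tag{6}
$$

Sum (6) over all vertices and substitute (4). The terms $qP(v)$ cancel for $v\ne r$, and $P(r)\ge0$. Hence
$$
\sum_v C(v)\le q\,w(T)+\sum_v\theta_v\bigl(\deg_T(v)-b_v\bigr).
$$
Lemmas 3.3 and 3.2(c) now give $w(T^*)\le\Phi(T)\le(1+q)\,\mathrm{LP}$. We obtain our main result.

**Theorem 3.5.** *Let $(V,w)$ be a finite metric space with integer degree bounds $b_v\ge K\ge3$. In deterministic polynomial time, Metric-Tree finds a spanning tree $T^*$ with $\deg_{T^*}(v)\le b_v$ for all $v$ and*
$$
w(T^*)\le\Bigl(1+\frac1{2K-3}\Bigr)\mathrm{LP}.
$$
*In particular, the approximation ratio and the integrality gap are at most $4/3$ for degree three and at most $6/5$ for degree four.*

*Proof of Lemma 3.4.* There are three cases, according to the degree of $v$. All prices are nonnegative.

*Case 1: $\deg_T(v)<b_v$.* The left side of (6) is zero. If $v$ was not released, then $\theta_v=0$ and the inequality holds. If it was released, then $\deg_T(v)=b_v-1$. By Lemma 3.2(b), the right side is then $q$ times the total price of the children outside $A_v$, which is nonnegative.

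*Case 2: $\deg_T(v)=b_v$.* The left side is $q\pi_1(v)$. This is one of the terms on the right, and the penalty term vanishes.

*Case 3: $\deg_T(v)=b_v+1$.* The vertex was released, so the right side is $\sum_c\alpha_c\pi(c)$, where $\alpha_c=2q$ for $c\in A_v$ and $\alpha_c=q$ for the other children. There are at least $b_v\ge K$ children, and at least $K-2$ of them lie in $A_v$. By (2),
$$
\sum_c\alpha_c\ge qK+q(K-2)=1+q .
$$
Let $\alpha$ be the coefficient of a cheapest child. Then $\alpha\le2q<1$, and every other child has price at least $\pi_2(v)$. Therefore
$$
\sum_c\alpha_c\pi(c)\ \ge\ \alpha\,\pi_1(v)+(1+q-\alpha)\,\pi_2(v)\ \ge\ \pi_1(v)+q\,\pi_2(v)\ =\ C(v)+qP(v).
$$
This completes the proof. ∎

## 4. Large degree bounds

A routine reduction shows that the error term in Theorem 3.5 has the right order. We use the following known fact: for some $\gamma>0$, it is NP-hard to estimate the length of an optimal tour within a factor $1+\gamma$ when all distances are $1$ or $2$ [16, 2].

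**Proposition 4.1.** *For every fixed $K\ge3$, it is NP-hard to approximate the metric degree-$K$ spanning tree problem within $1+\gamma/(2K)$.*

*Proof.* Take a tour instance on $n$ cities with distances $1$ and $2$. Let $p$ be the least number of disjoint paths of unit edges that cover the cities. The optimal tour has length $n+p$ or $n+p-1$.

Give each city $K-2$ new points, each at distance $1$ from that city and at distance $2$ from all other points. The result is a metric on $N=(K-1)n$ points.

Consider a forest of unit edges with maximum degree at most $K$, and let $F$ be its set of edges between cities. Its total number of edges is at most
$$
(K-2)n+|F|-\sum_{v}\max\{0,\deg_F(v)-2\}\ \le\ N-p .
$$
The inequality holds because deleting $\max\{0,\deg_F(v)-2\}$ edges at each city turns $F$ into a union of paths.

The count $N-p$ is attained by a degree-$K$ spanning tree: link the $p$ paths end to end and attach every new point to its city. The optimal tree therefore weighs $2(N-1)-(N-p)=N-2+p$, which is at most $Kn$.

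An approximation within $1+\gamma/(2K)$ thus determines $p$ to within $\gamma n/2$. For large $n$, this determines the tour length within a factor $1+\gamma$. ∎

## 5. Conclusions

The triangle inequality alone suffices to approximate the lightest degree-3 spanning tree within $4/3$, and the lightest degree-$K$ tree within $1+1/(2K-3)$. The gain comes from giving up degree constraints only at vertices where most of the cost of a later repair is already known.

We do not know whether $4/3$ is the true integrality gap for degree three. Our repair uses no geometry, so geometric short-cuts may lower the ratio in Euclidean space. The analysis needs bounds of at least three, since a releasable vertex with bound two may have no finished branch.

The conjecture of [7], prompted by the question in [13], is that every planar point set has a degree-3 tree within $(3+\sqrt2)/4$ of its MST. It is not resolved by this work.

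## References

1. S. Arora and K. Chang, Approximation schemes for degree-restricted MST and red-blue separation problems, *Algorithmica* 40 (2004).
2. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, *J. ACM* 45 (1998).
3. T. M. Chan, Euclidean bounded-degree spanning tree ratios, *Discrete Comput. Geom.* 32 (2004).
4. Y. H. Chan, W. S. Fung, L. C. Lau and C. K. Yung, Degree bounded network design with metric costs, *SIAM J. Comput.* 40 (2011).
5. N. Christofides, *Worst-case analysis of a new heuristic for the travelling salesman problem*, technical report, Carnegie Mellon University, 1976.
6. J. Edmonds, Matroids and the greedy algorithm, *Math. Programming* 1 (1971).
7. S. P. Fekete, S. Khuller, M. Klemmstein, B. Raghavachari and N. Young, A network-flow technique for finding low-weight bounded-degree spanning trees, *J. Algorithms* 24 (1997).
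8. A. Francke and M. Hoffmann, The Euclidean degree-4 minimum spanning tree problem is NP-hard, *Proc. SoCG*, 2009.
9. M. X. Goemans, Minimum bounded degree spanning trees, *Proc. FOCS*, 2006.
10. M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.
11. W. Han, D. Ismailescu and G. Kim, Degree-three Euclidean spanning trees within a factor of 1.514 of the minimum, arXiv:2611.23703, 2026.
12. R. Jothi and B. Raghavachari, Degree-bounded minimum spanning trees, *Discrete Appl. Math.* 157 (2009).
13. S. Khuller, B. Raghavachari and N. Young, Low-degree spanning trees of small weight, *SIAM J. Comput.* 25 (1996).
14. J. Könemann and R. Ravi, A matter of degree: improved approximation algorithms for degree-bounded minimum spanning trees, *SIAM J. Comput.* 31 (2002).
15. C. H. Papadimitriou and U. V. Vazirani, On two geometric problems related to the travelling salesman problem, *J. Algorithms* 5 (1984).
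16. C. H. Papadimitriou and M. Yannakakis, The traveling salesman problem with distances one and two, *Math. Oper. Res.* 18 (1993).
17. M. Singh and L. C. Lau, Approximating minimum bounded degree spanning trees to within one of optimal, *Proc. STOC*, 2007; *J. ACM* 62 (2015).
18. S. Zbarsky, On improved bounds for bounded degree spanning trees for points in arbitrary dimension, *Discrete Comput. Geom.* 51 (2014).
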